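# A blow-up formula for inert curve classes and some cases of the symplectic Van de Ven conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a blow-up formula for the space of curve classes on which all genus zero Gromov–Witten invariants of a non-uniruled projective manifold vanish. We deduce, in every dimension, that two symplectically deformation equivalent projective manifolds have the same Kodaira dimension as soon as one of them is birational to a Calabi–Yau manifold, is birational to a manifold with $b_2=1$, or has Albanese fibres of dimension at most one.

## §0. Introduction

This paper gives a blow-up formula for one piece of Gromov–Witten theory: the space of curve classes which, virtually, meet no rational curve. The formula is derived from Iritani's decomposition of the quantum connection [I]. It plays the part which the connected sum formulas of [P] play for surfaces, allowing one to work with varieties that are not minimal.

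The application is to the higher-dimensional form of the Van de Ven conjecture [VdV]. The Kodaira dimension of an algebraic surface is a smooth invariant ([P], [FQ]), but this fails for threefolds [Ra]. Call two projective manifolds *symplectically deformation equivalent* if, after a diffeomorphism, their Kähler forms are joined by a path of symplectic forms. The following is posed as a question in [W].

**Conjecture.** *Symplectically deformation equivalent projective manifolds $X$ and $X'$ have the same Kodaira dimension.*

Kollár [Ko] and Ruan [Ru] proved this when $X$ is uniruled. Wu [W] proved it for threefolds with even canonical class, and for threefolds which are both obtained from smooth minimal models by blowing up points. We prove the following, with no restriction on the dimension and no assumption on $X'$.

*The conjecture holds in each of these cases:*

*(a) $X$ is birational to a projective manifold whose canonical class is nef and is numerically trivial on the general fibre of the Albanese map;*

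*(b) the general fibre of the Albanese map of $X$ has dimension at most one;*

*(c) $X$ is birational to a projective manifold with $b_2=1$.*

Case (a) contains all smooth birational models of projective manifolds with $c_1=0$. Case (c) contains those of smooth complete intersections of dimension at least three. In case (b) all Kodaira dimensions occur. The minimal models of $X'$ are allowed to be singular and to be reached through flips. We do not prove the conjecture in general; the remarks at the end of §1 say what is missing.

The proof shows that divisors of $X$ which are exceptional over a smooth model are detected by Gromov–Witten invariants, while every class so detected is exceptional on $X'$. The use of [I] to produce birational invariants is due to Katzarkov, Kontsevich, Pantev and Yu [KKPY]. Lemmas 1.2 and 1.3 adapt an argument of Wu and Zhou [WZ, Proposition 5.1], who transport constant ideals through blow-ups of rationally connected threefolds. Reading the Kodaira dimension from stabilizers in the Albanese torus, as in Lemma 2.1, goes back to Ueno [U] and Kawamata [K1].

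## §1. Blow-up formulas

We first fix notation. In this section $X$ is a connected projective manifold of dimension $n\ge2$ which is not uniruled. Thus $K=K_X$ is pseudo-effective [BDPP]. We regard curve classes as elements of $H^{2n-2}(X,\mathbb Q)$, and write $pt$ for the class of a point.

The primary genus zero Gromov–Witten invariants of degree $\beta$ are denoted by $\langle\alpha_1,\dots,\alpha_m\rangle_\beta$. Their algebraic and symplectic definitions agree ([LT], [S]). Only classes of even degree will be inserted.

**Definition.** A curve class $\gamma$ is *inert* if $\langle\gamma,\alpha_1,\dots,\alpha_m\rangle_\beta=0$ for all $\beta\neq0$, $m\ge0$ and all $\alpha_i$. The space of inert classes is denoted by $V(X)$, and its annihilator in $H^2(X,\mathbb Q)$ by $W(X)$.

Both spaces, like $K$, depend only on the symplectic deformation class.

Let $*=*_\tau$ be the big quantum product on $H^{ev}(X)$, and let $\alpha_0$ denote the component of degree zero of a class $\alpha$. No rational curve passes through a very general point, so $\alpha*pt=\alpha_0\,pt$. Moreover
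$$\gamma\text{ is inert}\iff \alpha*_\tau\gamma\equiv\alpha_0\gamma \pmod{pt}\ \text{ for all }\alpha,\text{ identically in }\tau. \tag{1.1}$$
Indeed, the right side says that $\langle\gamma,\alpha,\alpha',\dots\rangle_\beta=0$ for $\beta\ne0$ and all $\alpha'$ of positive degree. For $\alpha'=1$ this is automatic. Invariants with fewer than three insertions are reduced to these by the divisor equation.

Fix an ample divisor $H$. Call a prime divisor *fixed* if it lies in the stable base locus of $K+\epsilon H$ for some rational $\epsilon>0$.

**Lemma 1.1.** *A curve class $\gamma$ orthogonal to all fixed divisors is inert.*

*Proof.* Fix $\beta$ with $H\cdot\beta>0$, and choose $\epsilon$ with $2\epsilon H\cdot\beta<1$. Let $\mathbf B$ be the stable base locus of $K+\epsilon H$. It is the base locus of $|m(K+\epsilon H)|$ for some $m$. In the exact sequence of rational homology groups
$$H_2(X\setminus\mathbf B)\to H_2(X)\to H_2(X,X\setminus \mathbf B)\cong H^{2n-2}(\mathbf B)$$
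the second arrow records intersection numbers with the divisorial components of $\mathbf B$. Hence a multiple of $\gamma$ is represented by a smooth map $\varphi:\Sigma\to X\setminus\mathbf B$ of a closed oriented surface. Take a neighbourhood $U$ of $\mathbf B$ whose closure misses $\varphi(\Sigma)$.

Let $\omega$ be a Kähler form in the class $H$. On $X\setminus\mathbf B$ put $\Theta=\frac1m\omega_{FS}+\epsilon\omega$, where the Fubini–Study form is pulled back by our linear system. This is a Kähler form. Consider $\omega$-compatible almost complex structures $J$ which equal the given complex structure on $U$, and are so close to it on the compact set $X\setminus U$ that $\Theta$ tames them.

Let $u$ be a nonconstant $J$-sphere not contained in $\mathbf B$, with $H\cdot u\le H\cdot\beta$. The map $u$ is holomorphic on $u^{-1}(U)$, so $u^{-1}(\mathbf B)$ is finite. By the Poincaré–Lelong formula,
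$$(K+2\epsilon H)\cdot u=\int u^*\Theta+\frac1m\sum_x\nu_x>0,$$
where $\nu_x\ge0$ is the order of the pulled back base ideal at $x$. Therefore $K\cdot u>-1$, that is, $K\cdot u\ge0$.

For generic $J$ of this kind, every simple sphere meeting $X\setminus\overline U$ is regular [MS, §3.2]. Those with $K\cdot u\geq 0$ sweep out a countable union of images of manifolds of real dimension $2n-4-2K\cdot u\le 2n-4$. After a small perturbation, $\varphi(\Sigma)$ misses this set.

Now no $J$-holomorphic stable map of class $\beta$ meets $\varphi(\Sigma)$. So $\gamma$ has a representative supported away from the image of the evaluation map, and all invariants of degree $\beta$ containing $\gamma$ vanish. ∎

Let $\pi:\tilde X\to X$ be the blow-up of a connected submanifold $Z$ of codimension $r\ge2$, with exceptional divisor $E$. We recall what we need from [I, Theorem 5.18], setting all odd variables equal to zero.

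The quantum connection in a direction $\partial$ has the form $z\partial+C_\partial$, with $C_\partial$ independent of $z$. If $\partial$ is the derivative in the parameter along a class $\alpha$, then $C_\partial=\alpha*$. If $\partial$ multiplies $Q^\beta$ by $\xi\cdot\beta$, where $\xi\in H^2$, then $C_\partial=\xi*$.

Let $Q$ be the Novikov variable of $X$, and write the Novikov monomial of a class $\beta$ on $\tilde X$ as $Q^{\pi_*\beta}q^{-E\cdot\beta}$. Put $\Bbbk=\mathbb C((q^{-1/s}))$ with $s=2(r-1)$. Let $\tilde\tau$ be the parameter of $\tilde X$, and let the superscript $\circ$ denote the value at $Q=\tilde\tau=0$.

Iritani constructs maps $\tau(\tilde\tau)$ to $H^{ev}(X)$, maps $\varsigma_j(\tilde\tau)$ to $H^{ev}(Z)$, and an isomorphism of quantum $D$-modules
$$\Psi:\ QDM(\tilde X)\ \longrightarrow\ \tau^*QDM(X)\oplus\bigoplus_{j=0}^{r-2}\varsigma_j^*QDM(Z).$$
It commutes with the connections in the directions $\tilde\tau$, $Q$ and $q$. The entries of $\Psi^{\pm1}$ lie in $\mathbb C[z]((q^{-1/s}))[[Q,\tilde\tau]]\subset\Bbbk[[z]][[Q,\tilde\tau]]$. Furthermore:

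1. $\tau^\circ$ is a power series in $q^{-1}$ without constant term, with coefficients in $H^{\ge4}(X)$.
2. The term of $\varsigma_j^\circ$ of highest order in $q$ is a nonzero scalar multiple of $q^{1/(r-1)}$.
3. The $X$-component of $\Psi^\circ(\pi^*\alpha)$ is $\alpha+O(q^{-1})$.
4. The components of $\tau-\tau^\circ$ and of the $\varsigma_j-\varsigma_j^\circ$ form a system of formal coordinates over $\Bbbk[[Q]]$.

The next lemma shows that on suitable submodules $\Psi$ is determined by $\Psi^\circ$. Let $\delta$ be the $\Bbbk$-linear derivation which multiplies a monomial $Q^\beta\tilde\tau^{\mathbf k}$ by its weight $H\cdot\beta+|\mathbf k|$.

**Lemma 1.2.** *Let $T$ be a matrix over $\Bbbk[[z]][[Q,\tilde\tau]]$ satisfying*
$$z\,\delta T+C'T-TC=0,$$
*where $C$ and $C'$ do not depend on $z$, and $C^\circ$ and $C'^\circ$ are nilpotent. If $T^\circ$ does not depend on $z$, then $T=T^\circ$.*

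*Proof.* Suppose that $T-T^\circ$ has no terms of weight less than $w>0$, and let $T_w=\sum_{i\ge0}t_iz^i$ be its part of weight $w$. The operator $N(t)=C'^\circ t-tC^\circ$ is nilpotent. The equation shows that $zwT_w+N(T_w)$ does not depend on $z$. Hence $wt_i=-N(t_{i+1})$ for every $i\ge0$. Iterating this gives $t_i=0$. ∎

The nilpotency condition holds for the connections on both sides of $\Psi$. On $\tilde X$, the divisor equation shows that $C_\delta^\circ$ is the cup product with $\pi^*H$. On the other summands it is the cup product with $H$ or $H|_Z$.

**Lemma 1.3.** $V(\tilde X)=\pi^*V(X)$.

*Proof.* We first check that
$$\Psi^\circ(\pi^*v)=(v,0,\dots,0)\qquad\text{for } v\in H^{\ge 2n-2}(X).\tag{1.2}$$
Since $\dim Z\le n-2$, the class $\pi^*v$ restricts to zero on $E$. All nonconstant curves which contribute at $Q=0$ lie in $E$. So $E*\pi^*v=0$ at $Q=\tilde\tau=0$, and $\pi^*v$ is flat there in the direction $q\partial_q$. The same holds for each component of its image.

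The $X$-component $y$ satisfies
$$zq\partial_qy+(q\partial_q\tau^\circ)\cup y=0.$$
By property 1, so does $y-v$, which is $O(q^{-1})$ by property 3. Its term of highest order in $q$ would be killed by $q\partial_q$, so $y=v$. On a $Z$-summand, the term of highest order in the connection matrix is a nonzero scalar times $q^{1/(r-1)}$, by property 2. A nonzero Laurent series in $q^{-1/s}$ therefore cannot be flat. This proves (1.2).

Write $\alpha^\flat$ for the derivative of $\tau(\tilde\tau)$ along $\alpha\in H^{ev}(\tilde X)$.

Let $\gamma\in V(X)$. Then $\gamma$ and $pt$ span a submodule of $\tau^*QDM(X)$ preserved by the connection. By (1.2) and Lemma 1.2, the restriction of $\Psi^{-1}$ to it is $\pi^*$. As this map commutes with the connection in the direction $\alpha$, we get
$$\alpha*_{\tilde\tau}\pi^*v=\pi^*(\alpha^\flat*_\tau v)\qquad\text{for } v=\gamma,\ pt.\tag{1.3}$$
Taking $v=pt$ gives $\alpha^\flat_0=\alpha_0$. Taking $v=\gamma$ and using (1.1), we see that $\pi^*\gamma$ is inert.

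Conversely, let $\tilde\gamma\in V(\tilde X)$, and let $\ell$ be the class of a line in a fibre of $E\to Z$. The stable maps of class $\ell$ are these lines. They are unobstructed, and the two-point evaluation map is birational onto $E\times_ZE$. Thus
$$0=\langle\tilde\gamma,E^{r-1}\rangle_\ell=(-1)^{r-1}\tilde\gamma\cdot E,$$
so $\tilde\gamma=\pi^*\gamma$ for a curve class $\gamma$ on $X$. Apply Lemma 1.2 to the restriction of $\Psi$ to the span of $\pi^*\gamma$ and $pt$. We again obtain (1.3), and hence $\alpha^\flat*_\tau\gamma\equiv\alpha_0^\flat\gamma \pmod{pt}$.

By property 4, the vectors $\alpha^\flat$ span $H^{ev}(X)\otimes\Bbbk[[Q,\tilde\tau]]$, and $t=\tau-\tau^\circ$ may be treated as a free variable. So the congruence in (1.1) holds at $\tau=\tau^\circ+t$. By property 1 and the dimension axiom, the coefficient of each monomial in $Q$ and $t$ is a polynomial in $\tau^\circ$. Taking its constant term in $q^{-1}$ gives the congruence at $\tau=t$. Therefore $\gamma$ is inert. ∎

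**Corollary 1.4.** *If $p:\hat X\to X$ is a birational morphism of projective manifolds, then $V(\hat X)=p^*V(X)$.*

*Proof.* By [AKMW, Theorem 0.3.1], $p$ is a composition of blow-ups and blow-downs with smooth connected centres, all the intermediate manifolds being projective over $X$. Apply Lemma 1.3 at each step. ∎

Suppose that a prime divisor $E\subset X$ is contracted by a birational map to a projective manifold $\hat Y$. Let $p_1:\hat X\to X$ and $p_2:\hat X\to\hat Y$ be a common resolution, and let $\hat E$ be the strict transform of $E$. For $\gamma\in V(X)$, Corollary 1.4 gives $p_1^*\gamma=p_2^*\gamma'$ with $\gamma'\in V(\hat Y)$. Then $\gamma\cdot E=p_2^*\gamma'\cdot\hat E=0$. Together with Lemma 1.1, this gives the result of the section.

**Theorem.** *Let $X$ be a non-uniruled projective manifold.*

*(i) The space $V(X)$, with the linear form $\gamma\mapsto K\cdot\gamma$, is a birational invariant.*

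*(ii) $W(X)$ contains every prime divisor which is contracted by a birational map to a projective manifold.*

*(iii) $W(X)$ is contained in the span of the fixed divisors.*

**Remarks.**

1. If $X$ has a smooth minimal model, the bounds (ii) and (iii) coincide.

2. We do not know whether $W(X)$ contains the fixed divisors lying over the singular locus of a minimal model. If it does, §2 proves the conjecture whenever $X$ has numerical Kodaira dimension zero. For the full conjecture one would also have to recover the change of the higher powers of $K$ under flips.

## §2. Application

Let $X$ be a non-uniruled projective manifold and $a:X\to A$ its Albanese map. Put $d=\dim a(X)$. Let $X\to S$ be the Stein factorization of $a$, and let $F$ be its general fibre, of dimension $f=n-d$. These maps are morphisms on every terminal model of $X$ as well.

A minimal model is a $\mathbb Q$-factorial terminal projective model with nef canonical class. It is *good* if this class is semiample. Besides standard facts from [KM], we use the following two.

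**(A)** Finitely many steps of the minimal model program contract all fixed divisors of $X$. Indeed, by [BCHM] the program with scaling reaches a model on which $K+\epsilon H$ is semiample. By then it has contracted all divisors in the stable base locus of $K+\epsilon H$. These sets of divisors increase as $\epsilon$ decreases, and their size is bounded by the Picard number.

**(B)** If the Kodaira dimension of $F$ equals its numerical dimension, then $X$ has a good minimal model ([H], [GL, Theorem 4.3]), and so all its minimal models are good. This applies when $f\le1$. By [K2] it also applies when $F$ has a terminal model with $K\equiv0$.

We shall often use the following formula. Let $\Gamma\subset X$ be a subvariety with $\dim a(\Gamma)\le m$, and let $\xi\in H^{2m}(A,\mathbb R)$. Then
$$[\Gamma]\cup a^*\xi=\Big(\int_{a(\Gamma)}\xi\Big)[\Gamma_x].\tag{2.1}$$
Here $\Gamma_x$ is the general fibre of $\Gamma\to a(\Gamma)$, and the right side is zero if $\dim a(\Gamma)<m$. The formula holds because $H^{2m}(a(\Gamma),\mathbb R)$ is zero or is spanned by the class of a point. In particular $a^*H^{2d}(A,\mathbb R)=\mathbb R[F]$. Since $H^*(A)=\Lambda^*H^1(X)$, the number $d$ and the line $\mathbb R[F]$ are topological invariants.

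Call a prime divisor *small* if its image in $A$ has dimension at most $d-2$. A small divisor annihilates $a^*H^{2d-2}(A)$.

Suppose now that $X$ has a good minimal model $Y$, and that we are in one of two cases:

I. $\kappa(F)=0$;

II. $F$ is a curve of genus at least two.

Put $k=\kappa(F)$. Let $E_i$ be the divisors contracted by $X\dashrightarrow Y$. They include all fixed divisors. Write
$$K=P+\sum a_iE_i,$$
where $mP$ is the moving part of $|mK|$ for $m$ sufficiently divisible. This linear system is the strict transform of $g^*|L|$, where $g:Y\to T$ is the Iitaka fibration and $L$ is very ample on $T$.

In case I, $g$ contracts $F$. So over a dense open subset of $S$, a general member of the moving part is a union of fibres. By (2.1),
$$P\cup[F]=0,\qquad P\cup a^*H^{2d-2}(A,\mathbb R)\subset\mathbb R[F].\tag{2.2}$$

In case II, localize at a point of $S$ of codimension one. Since $Y$ is smooth in codimension two and $K_Y$ is nef, $Y$ becomes the minimal regular model of the generic fibre. Hence $X\dashrightarrow Y$ is a morphism over the complement of a subset of $S$ of dimension at most $d-2$. If $E_i$ is not small, its image in $Y$ is generically finite over $A$. So this morphism contracts the general fibre of $E_i\to a(E_i)$, and (2.1) gives
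$$P\cup E_i\cup a^*H^{2d-2}(A,\mathbb R)=0\quad\text{for all } i.\tag{2.3}$$

Regard elements $v\in H_1(A,\mathbb R)$ as constant vector fields on $A$, and write $\iota_v$ for contraction. Let $\mathfrak b$ be the space of those $v$ for which
$$a^*\iota_vH^{2d+1}(A,\mathbb R)=0,\qquad P^{k+1}\cup a^*\iota_vH^{2d-1}(A,\mathbb R)=0 .$$

**Lemma 2.1.** *In cases I and II one has $\kappa(X)=d+k-\frac12\dim\mathfrak b$.*

*Proof.* The general fibre $G$ of $g$ has Kodaira dimension zero. By [K1], $a(G)$ is a translate of an abelian subvariety $B$, which does not depend on $G$. The general fibre of $G\to a(G)$ has the same dimension as the general fibre of $g|_F$, namely $f-k$. Therefore
$$\kappa(X)=n-\dim G=d+k-\dim B.$$
It remains to prove that $\mathfrak b=\operatorname{Lie}B$.

We need an elementary observation. Let $Z_j\subset A$ be subvarieties of dimension $m$, and let $c_j>0$. Then
$$\sum_jc_j\int_{Z_j}\iota_v\zeta=0\ \text{ for all }\zeta\in H^{2m+1}(A,\mathbb R)\iff v\text{ is tangent to every }Z_j.\tag{2.4}$$
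The implication from right to left holds pointwise. For the converse, take a flat Kähler form $\eta$, the one-form $\theta$ dual to $v$, and $\zeta=\theta\wedge\eta^m$. On a complex $m$-plane, $\iota_v\zeta$ restricts to $|v^\perp|^2\eta^m$, where $v^\perp$ is the component of $v$ normal to the plane. This proves (2.4).

By (2.1) and (2.4), the first condition defining $\mathfrak b$ says that $v$ is tangent to $a(X)$.

For the second condition, take general $L_0,\dots,L_k\in|L|$. The intersection of the corresponding members of the moving part is an effective cycle representing a positive multiple of $P^{k+1}$. It consists of the strict transforms $\Gamma$ of the components of $g^{-1}(L_0\cap\dots\cap L_k)$ and, in case II, possibly of components lying in the indeterminacy locus of $X\dashrightarrow Y$. The latter have images of dimension at most $d-2$ and contribute nothing.

Each $\Gamma$ is swept out by general fibres of $g$. So $a(\Gamma)$ is $B$-invariant, and
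$$\dim a(\Gamma)\le\kappa(X)-k-1+\dim B=d-1.$$
Apply (2.1) and (2.4), pairing with the $(f-k)$-th power of an ample class to obtain positive coefficients. We find that the second condition says that $v$ is tangent to all those $a(\Gamma)$ which have dimension $d-1$. In particular $\operatorname{Lie}B\subset\mathfrak b$.

Conversely, let $v\in\mathfrak b$. If $d=\dim B$, the first condition already gives $v\in\operatorname{Lie}B$. Otherwise choose a general point $y\in X$ and general divisors $L_i$ through $g(y)$. The tuple $(L_i)$ is then general, and $y$ is a general point of a component $\Gamma$.

Put $x=a(y)$. The differential of the induced rational map $T\dashrightarrow A/B$ at $g(y)$ maps onto $T_xa(X)/\operatorname{Lie}B$, with kernel of dimension $k$. The tangent space of $\bigcap L_i$ is a general subspace of codimension $k+1$. Hence $da(T_y\Gamma)$ is a general hyperplane of $T_xa(X)$ containing $\operatorname{Lie}B$. Thus $\dim a(\Gamma)=d-1$, and $v$ lies in this hyperplane. Varying the $L_i$, we get $v\in\operatorname{Lie}B$. ∎

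Now let $X'$ be symplectically deformation equivalent to $X$. It is not uniruled, by [Ko] and [Ru]. We identify the cohomology rings of $X$ and $X'$ and mark the objects belonging to $X'$ by a prime. The identification preserves $K$, $W$, $d$ and the map $a^*$, and $[F']$ is proportional to $[F]$.

**Lemma 2.2.** *Suppose that $X$ is in case I or II, with a good minimal model $Y$ which is either smooth or satisfies $\dim a(\operatorname{Sing}Y)\le d-2$. Then $X'$ has a good minimal model, it is in the same case, and*
$$P\cup a^*\xi=P'\cup a^*\xi\qquad\text{for all }\xi\in H^{2d-2}(A,\mathbb R).$$

*Proof.* Let $\hat Y\to Y$ be a resolution which is an isomorphism over the smooth locus. If $E_i$ is not small, its centre on $Y$ does not lie in $\operatorname{Sing}Y$, so $X\dashrightarrow\hat Y$ contracts it. Put
$$\tilde P=P+\sum_{E_i\text{ small}}a_iE_i .$$
By part (ii) of the Theorem, $K-\tilde P$ lies in $W(X)=W(X')$. By part (iii),
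$$K-\tilde P\ \text{ is a combination of fixed divisors of }X'.\tag{2.5}$$
Throughout the proof $\xi$ has degree $2d-2$, so that $\tilde P\cup a^*\xi=P\cup a^*\xi$.

We claim that $X'$ has a good minimal model $Y'$ and is in the same case as $X$. We also claim that $\tilde P-P'$ is represented by a combination $D$ of divisors contracted by $X'\dashrightarrow Y'$, such that
$$D\text{ has no component dominating }S',\qquad D^2\cup a^*\xi=0.\tag{2.6}$$

*Case I.* By (2.2), $\tilde P\cup[F']=0$. By (2.5), $\tilde P$ is a divisor class on $X'$. The Hodge index theorem then gives $\tilde P|_{F'}\equiv0$.

Let $X'\dashrightarrow X_1$ be a birational contraction to a terminal variety which contracts all fixed divisors. One exists by (A). Let $p_1$ and $p_2$ be the maps from a common resolution to $X'$ and $X_1$. By (2.5),
$$p_1^*\tilde P\equiv p_2^*K_{X_1}+N,$$
where $N$ is $p_2$-exceptional. Restrict this to the fibre over a general point of $S'$. The left side becomes numerically trivial, and $N$ remains exceptional. By the negativity lemma, $N$ restricts to zero. Hence $K_{X_1}$ is numerically trivial on the general fibre.

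So $\kappa(F')=0$, and $X'$ has a good minimal model $Y'$ by (B). Repeat the argument with $X_1=Y'$. Then $D=p_{1*}N$ represents $\tilde P-P'$ and has no component dominating $S'$. By (2.2) for $X$ and for $X'$, the class $D\cup a^*\xi$ is a multiple of $[F']$. Since $D\cup[F']=0$, we obtain (2.6).

*Case II.* Here $F'$ is a non-rational curve with $K\cdot F'\neq0$. So $X'$ is in case II and has a good minimal model $Y'$. The class $\tilde P-P'$ is a combination $D$ of contracted divisors by (2.5). Their centres on $Y'$ have dimension at most $n-2<d$, so none dominates $S'$. By (2.3) for $X'$,
$$P'\cup(P-P')\cup a^*\xi=0 .$$
As $Y'$ is terminal, $\dim\operatorname{Sing}Y'\le n-3=d-2$. We may therefore exchange the roles of $X$ and $X'$, and obtain $P\cup(P-P')\cup a^*\xi=0$. Subtracting gives (2.6).

It remains to deduce from (2.6) that every component of $D$ is small. This is clear if $d=0$, when $D=0$, and if $f=0$, when all contracted divisors are small.

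Otherwise, cut $X'$ by $d-1$ general very ample divisors pulled back from $A'$ and by $f-1$ general very ample divisors of $X'$. We obtain a smooth surface, fibred with connected fibres over a curve in $S'$. By (2.6), the restriction of $D$ to this surface is supported in fibres and has square zero. By Zariski's lemma it is a combination of whole fibres.

Suppose that a component of $D$ maps onto a prime divisor $\Delta\subset S'$. It follows that $D$ contains every prime divisor of $X'$ which maps onto $\Delta$. But some prime divisor of $Y'$ maps onto $\Delta$, and its strict transform on $X'$ is not contracted. This contradiction proves the lemma. ∎

**Corollary 2.3.** *Let $X$ and $X'$ be symplectically deformation equivalent projective manifolds. If $X$, or a finite étale cover of $X$, satisfies one of the conditions (a), (b), (c) of §0, then $\kappa(X)=\kappa(X')$.*

*Proof.* The equivalence lifts to corresponding finite étale covers, and such covers preserve the Kodaira dimension. So we may assume that $X$ itself satisfies the condition. Curves are distinguished by their genus, and the uniruled case is the theorem of Kollár and Ruan. Assume therefore that $n\ge2$ and that neither manifold is uniruled.

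In case (a), the given smooth minimal model is good by (B), and $X$ is in case I. In case (b), $X$ has a good minimal model $Y$ by (B) and is in case I or II. The singular locus of $Y$ is empty or has dimension at most $n-3\le d-2$.

In both cases Lemma 2.2 applies. It shows that $X$ and $X'$ have the same $k$ and the same classes $P\cup a^*\xi$. They then also have the same classes $P^2\cup a^*\xi$, and hence the same space $\mathfrak b$. By Lemma 2.1, $\kappa(X)=\kappa(X')$.

In case (c), let $Y$ be the smooth model with $b_2(Y)=1$. If $K_Y\equiv0$, we are in case (a). Otherwise $K_Y$ is ample, and $V(Y)=H^{2n-2}(Y,\mathbb Q)$ by Lemma 1.1. By part (i) of the Theorem, $W(X)=W(X')$ is a hyperplane in $H^2$ which does not contain $K$.

Take $X'\dashrightarrow X_1$ as in (A). The span of the contracted divisors contains $W(X')$ by part (iii), and it contains no ample class. So it equals $W(X')$. Consequently $X_1$ has Picard number one and $K_{X_1}\not\equiv0$. Being pseudo-effective, $K_{X_1}$ is ample. Since $X_1$ is terminal, $X'$ is of general type, as is $X$. ∎
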